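\documentclass[10pt]{article}
\usepackage{times,pifont,amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator*{\minimize}{minimize}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{trace}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sq}[1]{\|#1\|_F^2}
\newcommand{\by}[2]{\overset{\text{\ding{#1}}}{#2}}
\def\R{\mathbb{R}} \def\eye{\mathbf{I}} \def\zero{\mathbf{0}}
\def\va{\mathbf{a}} \def\vb{\mathbf{b}}
\def\mA{\mathbf{A}} \def\mB{\mathbf{B}} \def\mD{\mathbf{D}} \def\mE{\mathbf{E}}
\def\mG{\mathbf{G}} \def\mJ{\mathbf{J}} \def\mK{\mathbf{K}} \def\mL{\mathbf{L}}
\def\mM{\mathbf{M}} \def\mN{\mathbf{N}} \def\mP{\mathbf{P}} \def\mQ{\mathbf{Q}}
\def\mR{\mathbf{R}} \def\mS{\mathbf{S}} \def\mT{\mathbf{T}} \def\mU{\mathbf{U}}
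\def\mV{\mathbf{V}} \def\mW{\mathbf{W}} \def\mX{\mathbf{X}} \def\mY{\mathbf{Y}}
\def\mZ{\mathbf{Z}} \def\mSigma{\boldsymbol{\Sigma}}
\def\bA{\overline{\mA}} \def\bE{\overline{\mE}} \def\bL{\overline{\mL}}
\def\bM{\overline{\mM}} \def\bN{\overline{\mN}}

\begin{document}
\title{The Strict Saddle Geometry of Low-rank Matrix Optimization:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work revisits the Burer-Monteiro factorizations of two convex programs: (i) minimizing a loss $f(\mX)$ over the positive semi-definite cone; (ii) minimizing $f(\mX)+\lambda\|\mX\|_*$ over rectangular matrices. Li, Zhu and Tang proved that if $f$ has restricted condition number at most $1.5$, then every non-optimal critical point of either factored problem is a strict saddle, with explicit bounds on the negative curvature. We give a short, self-contained proof of their whole theorem, with slightly better constants. The main observation is that, at a critical point, linearizing the error $\mX-\mX^\star$ in the factors does not increase its norm. This follows from one polarization and one completed square, and the same argument serves both programs.
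\end{abstract}

\section{Introduction}

A convex matrix program with a low-rank solution is often solved by local search over the factors of its variable. This saves memory and avoids spectral decompositions, but it creates critical points that the convex program does not have. We study these points for the two programs
\begin{align}
\text{Symmetric case:}\quad&\minimize_{\mX\in\R^{n\times n},\ \mX\succeq0}\ f(\mX),\tag{$\mathcal P_0$}\label{P0}\\
\text{Nonsymmetric case:}\quad&\minimize_{\mX\in\R^{n\times m}}\ f(\mX)+\lambda\|\mX\|_*,\qquad\lambda>0.\tag{$\mathcal P_1$}\label{P1}
\end{align}
Let $\mX^\star$ be an optimal solution of rank $r^\star$, and fix a positive integer $r\ge r^\star$. The Burer-Monteiro factorizations~\cite{BM} are
\begin{align}
&\minimize_{\mU\in\R^{n\times r}}\ g(\mU)=f(\mU\mU^\top),\tag{$\mathcal F_0$}\label{F0}\\
&\minimize_{\mU\in\R^{n\times r},\,\mV\in\R^{m\times r}}\ g(\mU,\mV)=f(\mU\mV^\top)+\frac\lambda2\left(\sq{\mU}+\sq{\mV}\right).\tag{$\mathcal F_1$}\label{F1}
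\end{align}
Throughout, $f$ is twice differentiable and \emph{restricted well-conditioned}: for some $0<\alpha\le\beta\le1.5\alpha$,
\begin{equation}
\alpha\sq{\mA}\le[\nabla^2f(\mX)](\mA,\mA)\le\beta\sq{\mA}\qquad\text{if }\rank(\mX)\le2r\text{ and }\rank(\mA)\le4r.\tag{$\mathcal C$}\label{C}
\end{equation}
Under this condition, Li, Zhu and Tang~\cite{LZT} showed that every critical point of $g$ either factors $\mX^\star$ or is a \emph{strict saddle}, meaning that its Hessian has a negative eigenvalue. Our purpose is a simpler proof of their theorem, including all of its curvature bounds.

\subsection{Our Approach: Comparing the Error with Its Linearization}

Consider the symmetric case. Let $\mU$ be a critical point, let $\mZ$ be a nearest factor of $\mX^\star$, and set $\mD=\mU-\mZ$. The error $\mE=\mU\mU^\top-\mZ\mZ^\top$ has the linearization $\mL=\mU\mD^\top+\mD\mU^\top$ at $\mU$. As in~\cite{LZT}, the first-order conditions give
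\[
[\nabla^2g(\mU)](\mD,\mD)\le-2\alpha\sq{\mE}+\beta\sq{\mL},
\]
so the task is to bound $\mL$. We show that
\begin{equation}\label{eq:plan}
\nabla g(\mU)=\zero\quad\Longrightarrow\quad\sq{\mL+\mE}\le1.5\,\sq{\mL-\mE}\quad\Longrightarrow\quad\|\mL\|_F\le\|\mE\|_F.
\end{equation}
The first implication is a polarization. The second is a completed square and does not involve $f$. The curvature is therefore at most $-\frac\alpha2\sq{\mE}$.

\subsection{An Enlightening Example}

Let $r=1$, and suppose that $\mU$ and $\mZ$ are orthogonal vectors with squared lengths $a$ and $b$. Then
\[
\sq{\mE}=a^2+b^2,\qquad\ip{\mE}{\mL}=2a^2,\qquad\sq{\mL}=4a^2+2ab.
\]
Each of the two inequalities in~\eqref{eq:plan} reduces to $3a\le b$. Thus $\|\mL\|_F\le\|\mE\|_F$ can fail at an arbitrary point, and the ratio $1.5$ is exactly what the second implication requires. Lemma~\ref{lem:square} below shows that no other configuration, of any rank, is worse.

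\subsection{Our Results}

\begin{theorem}[\bf Informal statement; Theorem 2 of~\cite{LZT}]\label{thm:informal}
Under~\eqref{C}, for every $r\ge r^\star$, a critical point of~\eqref{F0} or~\eqref{F1} that does not factor $\mX^\star$ is a strict saddle.
\end{theorem}

The formal versions, Theorems~\ref{thm:psd} and~\ref{thm:nuc} below, contain Theorems~3 and~4 of~\cite{LZT}. They cover non-quadratic losses, a nonzero gradient at $\mX^\star$, over-parameterization, and the endpoint $\beta/\alpha=1.5$. The direction of negative curvature is the same. The constants $0.24$ and $0.19$ of the symmetric case both become $1/4$, and the constants $0.12$ and $0.099$ of the nonsymmetric case both become $1/8$. The proof consists of one proposition and two lemmas, and uses only the mean value theorem and elementary linear algebra.

\subsection{Prior Arts and Inspirations}

\paragraph{The Original Proof.}
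The argument in~\cite{LZT} refines that of Bhojanapalli, Neyshabur and Srebro~\cite{BNS}. Its core is a bound on $\|\mD\mU^\top\|_F$, obtained by splitting along the range of $\mU$ and combining a lemma of~\cite{BNS} with three further matrix inequalities. The projection of the error onto that range must then be estimated, separately for each program. These steps (Lemmas~5, 6, 9 and~10 of~\cite{LZT}) are all replaced here by~\eqref{eq:plan}. The two distance comparisons used there (Lemma~3 of~\cite{LZT} and Lemma~5.4 of~\cite{Tu}) are replaced by a single one, which comes from the same identity as our completed square.

\paragraph{Short Proofs for Quadratic Losses.}
The closest simplification we know is due to Ge, Jin and Zheng~\cite[Lemmas~6 and~7]{GJZ}. For a quadratic loss with Hessian $H$ and $\nabla f(\mX^\star)=\zero$, they write the curvature at a critical point as $H(\mN,\mN)-3H(\mE,\mE)$, where $\mN=\mD\mD^\top$, and prove $\sq{\mN}\le2\sq{\mE}$. That formula needs a constant Hessian, and the resulting bound $(2\beta-3\alpha)\sq{\mE}$ vanishes at $\beta/\alpha=1.5$. McRae~\cite{McRae} recently used the same direction for nuclear-norm regularized least squares, under a weaker isometry assumption with ratio below about $1.42$. His key lemma is also specific to quadratic losses.

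\paragraph{Larger Condition Numbers.}
Another line of work excludes spurious second-order critical points under weaker conditioning. Ha, Liu and Barber~\cite{HLB} reach $\beta/\alpha<2$ for unregularized rectangular problems through fixed points of projected gradient descent; see also~\cite{ZBL}. R.~Y.~Zhang~\cite{RZ} found the sharp threshold $1+2\sqrt{r/r^\star}$ in the symmetric case, and sharp conditions with nuclear norm regularization are given in~\cite{OPY,MZ}. T.~Zhang~\cite{TZ} has a short derivation of the threshold from the Eckart-Young theorem, for unregularized problems with $\nabla f(\mX^\star)=\zero$ and no semi-definite constraint. These thresholds are better than $1.5$, and we do not improve them. However, the absence of spurious second-order points does not by itself give the explicit curvature along $\mD$ that the theorem of~\cite{LZT} asserts.

\paragraph{Borrowed Ideas.}
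The direction $\mD$, the comparison of the two optimality conditions, the semi-definite lifting of~\eqref{P1}, and the balancedness of critical points are taken from~\cite{LZT}. Polarization is a standard tool for restricted isometries~\cite{Candes}. Identity~\eqref{eq:identity} is a rearrangement of an expansion used in~\cite{Tu,GJZ}, and the sign change of one factor in Appendix~\ref{app:balanced} follows~\cite{Tu,LZT}. What we have not found elsewhere is the chain~\eqref{eq:plan}. It rests on a variant of $\sq{\mN}\le2\sq{\mE}$ that keeps the cross term $\ip{\mE}{\mN}$, and on the fact that this cross term passes to the nonsymmetric case without loss. All borrowed steps are proved again below.

\subsection{Notations}

We write $\ip{\mA}{\mB}=\tr(\mA^\top\mB)$, with norm $\|\cdot\|_F$, and $\|\cdot\|_*$ for the nuclear norm. The relation $\mA\succeq0$ means that $\mA$ is symmetric and positive semi-definite (PSD). Two PSD matrices have a nonnegative inner product. Hessians are viewed as symmetric bilinear forms. The smallest nonzero singular value of $\mA$ is $\rho(\mA)$, with $\rho(\zero)=+\infty$.

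\section{Problem Formulation}\label{sec:form}

We first put both programs in one form. For a symmetric matrix $\mM$, a bar denotes the part of $\mM$ on which $f$ acts.
\begin{itemize}
\item For~\eqref{P0}, set $\bM=\mM$, $\lambda=0$ and $\mW=\mU$. Let $\mW^\star\in\R^{n\times r}$ be any matrix with $\mW^\star\mW^{\star\top}=\mX^\star$.
\item For~\eqref{P1}, $\mM$ has order $n+m$ and $\bM$ is its upper right $n\times m$ block. With the compact singular value decomposition (SVD) $\mX^\star=\mP^\star\mSigma\mQ^{\star\top}$, set
\[
\mW=\begin{bmatrix}\mU\\ \mV\end{bmatrix},\qquad
\mW^\star=\begin{bmatrix}\mP^\star\mSigma^{1/2}&\zero\\ \mQ^\star\mSigma^{1/2}&\zero\end{bmatrix}\in\R^{(n+m)\times r}.
\]
\end{itemize}
In both cases
\[
g(\mW)=F(\mW\mW^\top),\qquad\text{where }F(\mM)=f(\bM)+\tfrac\lambda2\tr(\mM),
\]
and $\mW^\star\mW^{\star\top}$ minimizes $F$ over the PSD cone. For~\eqref{P0} this is the definition of $\mX^\star$. For~\eqref{P1}, factor $\mM=\mY\mY^\top$ and split the columns of $\mY$ into upper and lower parts $\va_i,\vb_i$. Then $\|\bM\|_*\le\sum_i\|\va_i\|_2\|\vb_i\|_2\le\frac12\tr(\mM)$, so $F(\mM)\ge f(\mX^\star)+\lambda\|\mX^\star\|_*=F(\mW^\star\mW^{\star\top})$.

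Given $\mW$, let $\mR$ be any orthogonal matrix minimizing $\|\mW-\mW^\star\mR\|_F$, and put $\mZ=\mW^\star\mR$. Then
\begin{equation}\label{eq:aligned}
\mW^\top\mZ=\mZ^\top\mW\succeq0.
\end{equation}
Indeed, take a full SVD $\mW^\top\mZ=\sum_i\sigma_i\va_i\vb_i^\top$. Multiplying $\mZ$ on the right by the orthogonal matrix $\sum_i\vb_i\va_i^\top$ cannot increase $\tr(\mW^\top\mZ)$. Hence $\sum_i\sigma_i\le\sum_i\sigma_i\va_i^\top\vb_i$, which forces $\va_i=\vb_i$ whenever $\sigma_i>0$.

Finally, define
\begin{equation}\label{eq:def}
\mD=\mW-\mZ,\qquad\mE=\mW\mW^\top-\mZ\mZ^\top,\qquad\mN=\mD\mD^\top,\qquad\mL=\mW\mD^\top+\mD\mW^\top=\mE+\mN.
\end{equation}
We write $\mX$ for $\mU\mU^\top$ or $\mU\mV^\top$, so that $\bE=\mX-\mX^\star$.

\subsection{A Consequence of Restricted Well-conditionedness}

Condition~\eqref{C} is used only in the next proposition. Its hypothesis~\eqref{eq:key} is purely algebraic, and Sections~\ref{sec:psd} and~\ref{sec:nuc} verify it at every critical point.

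\begin{proposition}\label{pro:curv}
Suppose that $\nabla g(\mW)=\zero$ and
\begin{equation}\label{eq:key}
8\sq{\bE}+4\ip{\bE}{\bN}\ge3\sq{\bN}.
\end{equation}
Then $[\nabla^2g(\mW)](\mD,\mD)\le-\frac\alpha2\sq{\bE}$.
\end{proposition}

\begin{proof}
Let $\mS=\nabla F(\mW\mW^\top)$ and $\mS^\star=\nabla F(\mZ\mZ^\top)$. Differentiating $g(\mW+t\mD)=F(\mW\mW^\top+t\mL+t^2\mN)$ once and twice at $t=0$ gives
\begin{equation}\label{eq:derivs}
\ip{\mS}{\mL}=0,\qquad[\nabla^2g(\mW)](\mD,\mD)=2\ip{\mS}{\mN}+[\nabla^2f(\mX)](\bL,\bL).
\end{equation}
Let $\mA$ be $\mE$ or $\mL$. Then $\mZ\mZ^\top+\mA$ equals $\mW\mW^\top$ or $\mW\mW^\top+\mN$, and so is PSD. Since $\mZ\mZ^\top$ minimizes $F$ over this convex cone, $\ip{\mS^\star}{\mA}\ge0$. By the mean value theorem,
\begin{equation}\label{eq:mvt}
\ip{\mS}{\mA}\ge\ip{\mS-\mS^\star}{\mA}=\ip{\nabla f(\mX)-\nabla f(\mX^\star)}{\bA}=H_{\mA}(\bE,\bA),
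\end{equation}
where $H_{\mA}$ is the Hessian of $f$ at some point of the segment from $\mX^\star$ to $\mX$. All points of that segment have rank at most $2r$. So do all linear combinations of $\bE$ and $\bN$, because the columns of $\mE$ and $\mN$ lie in the span of those of $\mW$ and $\mZ$. Thus~\eqref{C} applies to every term below.

\medskip\noindent\textbf{Bounding the linearized error.}
By~\eqref{eq:derivs} and~\eqref{eq:mvt}, $H_{\mL}(\bE,\bL)\le0$. Hence
\[
\alpha\sq{\bL+\bE}\le H_{\mL}(\bL+\bE,\bL+\bE)\le H_{\mL}(\bL-\bE,\bL-\bE)\le1.5\alpha\sq{\bL-\bE}.
\]
Substituting $\bL=\bE+\bN$ turns this into
\[
8\sq{\bE}+8\ip{\bE}{\bN}\le\sq{\bN}.
\]
Subtracting~\eqref{eq:key} leaves $4\ip{\bE}{\bN}+2\sq{\bN}\le0$, which says that $\sq{\bL}\le\sq{\bE}$.

\medskip\noindent\textbf{Bounding the curvature.}
We conclude that
\[
[\nabla^2g(\mW)](\mD,\mD)\by{172}{=}-2\ip{\mS}{\mE}+[\nabla^2f(\mX)](\bL,\bL)\by{173}{\le}-2\alpha\sq{\bE}+\beta\sq{\bL}\by{174}{\le}-\frac\alpha2\sq{\bE}.
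\]
Here \ding{172} is~\eqref{eq:derivs} with $\mN=\mL-\mE$, \ding{173} uses~\eqref{eq:mvt} for $\mA=\mE$ together with~\eqref{C}, and \ding{174} uses $\sq{\bL}\le\sq{\bE}$ and $\beta\le1.5\alpha$.
\end{proof}

\section{The Factored Landscape for PSD Matrices}\label{sec:psd}

\subsection{Negative Curvature for PSD Matrices}

\begin{theorem}[\bf The landscape for PSD matrices]\label{thm:psd}
Let $f$ satisfy~\eqref{C}, and let $\mX^\star$ solve~\eqref{P0} with rank $r^\star\le r$. Let $\mU$ be a critical point of~\eqref{F0} with $\mU\mU^\top\ne\mX^\star$, and let $\mD$ be as in~\eqref{eq:def}. Then
\[
[\nabla^2g(\mU)](\mD,\mD)\le-\frac\alpha4\,\tau\sq{\mD},\qquad
\tau=\begin{cases}\min\{\rho(\mU)^2,\rho(\mX^\star)\}&\text{if }r>r^\star,\\ \rho(\mX^\star)&\text{if }r=r^\star\text{ or }\mU=\zero.\end{cases}
\]
In particular, $\lambda_{\min}(\nabla^2g(\mU))\le-\alpha\tau/4<0$.
\end{theorem}

The two formulas for $\tau$ agree at $\mU=\zero$, since $\rho(\zero)=+\infty$. The assumption $\mU\mU^\top\ne\mX^\star$ ensures that $\tau$ is finite and $\mD\ne\zero$.

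\subsection{Comparing the Lifted and Factored Errors}

We need~\eqref{eq:key} and a lower bound for $\|\mE\|_F$ in terms of $\|\mD\|_F$. Both come from one expansion of $\sq{\mE}$, given in Appendix~\ref{app:square}.

\begin{lemma}\label{lem:square}
Let $\mW,\mZ$ be matrices of the same size with $\mW^\top\mZ\succeq0$, and define $\mD,\mE,\mN$ by~\eqref{eq:def}. Then:
\begin{itemize}
\item[(a)] $8\sq{\mE}+4\ip{\mE}{\mN}\ge3\sq{\mN}$.
\item[(b)] $2\sq{\mE}\ge\mu\sq{\mD}$ for every real $\mu\ge0$ such that $\mu\le\min\{\rho(\mW)^2,\rho(\mZ)^2\}$ or $\mZ^\top\mZ\succeq\mu\eye$.
\end{itemize}
\end{lemma}

\subsection{A Formal Proof of Theorem~\ref{thm:psd}}

\begin{proof}
Lemma~\ref{lem:square} applies by~\eqref{eq:aligned}. Here $\bE=\mE$ and $\bN=\mN$, so part~(a) is~\eqref{eq:key}. We have $\rho(\mZ)^2=\rho(\mX^\star)$, and $\mZ$ has full column rank when $r=r^\star$. Hence part~(b) holds with $\mu=\tau$. By Proposition~\ref{pro:curv},
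\[
[\nabla^2g(\mU)](\mD,\mD)\le-\frac\alpha2\sq{\mE}\le-\frac\alpha4\,\tau\sq{\mD}.\qedhere
\]
\end{proof}

\section{The Factored Landscape for General Non-square Matrices}\label{sec:nuc}

\subsection{Negative Curvature for General Non-square Matrices}

\begin{theorem}[\bf The landscape for general non-square matrices]\label{thm:nuc}
Let $f$ satisfy~\eqref{C}, and let $\mX^\star$ solve~\eqref{P1} with rank $r^\star\le r$. Let $(\mU,\mV)$ be a critical point of~\eqref{F1} with $\mU\mV^\top\ne\mX^\star$, and let $\mW,\mD$ be as in Section~\ref{sec:form}. Then
\[
[\nabla^2g(\mU,\mV)](\mD,\mD)\le-\frac\alpha8\,\tau\sq{\mD},\qquad
\tau=\begin{cases}\min\{\frac12\rho(\mW)^2,\rho(\mX^\star)\}&\text{if }r>r^\star,\\ \rho(\mX^\star)&\text{if }r=r^\star\text{ or }\mW=\zero.\end{cases}
\]
In particular, $\lambda_{\min}(\nabla^2g(\mU,\mV))\le-\alpha\tau/8<0$.
\end{theorem}

\subsection{Balanced Factors}

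Call $\mW$ \emph{balanced} if its two blocks satisfy $\mU^\top\mU=\mV^\top\mV$. The matrix $\mZ=\mW^\star\mR$ is balanced by construction. So is every critical point, as observed in~\cite{LZT}: the equations $\nabla f(\mX)\mV=-\lambda\mU$ and $\nabla f(\mX)^\top\mU=-\lambda\mV$ give
\[
\lambda\mU^\top\mU=-\mU^\top\nabla f(\mX)\mV=\lambda\mV^\top\mV.
\]
For balanced factors, each term of Lemma~\ref{lem:square}(a) compares in the required direction with its counterpart in~\eqref{eq:key}. This is the content of the next lemma, proved in Appendix~\ref{app:balanced}. Its first inequality is equivalent to Lemma~8 of~\cite{LZT}, and its last is standard.

\begin{lemma}\label{lem:balanced}
If $\mW$ and $\mZ$ are balanced, then
\[
4\sq{\bE}\ge\sq{\mE},\qquad4\ip{\bE}{\bN}=\ip{\mE}{\mN},\qquad4\sq{\bN}\le\sq{\mN}.
\]
\end{lemma}

In particular, a critical point with $\mU\mV^\top=\mX^\star$ has $\mE=\zero$, and is therefore a global minimizer of $g$.

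\subsection{A Formal Proof of Theorem~\ref{thm:nuc}}

\begin{proof}
Lemmas~\ref{lem:balanced} and~\ref{lem:square}(a) give
\[
8\sq{\bE}+4\ip{\bE}{\bN}\ge2\sq{\mE}+\ip{\mE}{\mN}\ge\tfrac34\sq{\mN}\ge3\sq{\bN},
\]
which is~\eqref{eq:key}. The nonzero eigenvalues of $\mZ^\top\mZ$ are those of $2\mSigma$. Thus $\rho(\mZ)^2=2\rho(\mX^\star)$, and $\mZ$ has full column rank when $r=r^\star$. Hence Lemma~\ref{lem:square}(b) holds with $\mu=2\tau$. Applying Proposition~\ref{pro:curv}, Lemma~\ref{lem:balanced} and Lemma~\ref{lem:square}(b) in turn,
\[
[\nabla^2g(\mU,\mV)](\mD,\mD)\le-\frac\alpha2\sq{\bE}\le-\frac\alpha8\sq{\mE}\le-\frac\alpha8\,\tau\sq{\mD}.
\]
The eigenvalue bound follows because $\mU\mV^\top\ne\mX^\star$ forces $\mD\ne\zero$.
\end{proof}

\section{Conclusion}

We have reproved the strict saddle theorem of Li, Zhu and Tang for both factored programs, with all of its curvature bounds. Criticality gives one linear inequality among the three numbers $\sq{\bE}$, $\ip{\bE}{\bN}$ and $\sq{\bN}$, and the alignment of the factors gives another. Their difference bounds the linearized error by the error itself, and negative curvature follows. The argument uses~\eqref{C} only in directions of rank at most $2r$, rather than $4r$.

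\appendix

\section{Proof of Lemma~\ref{lem:square}}\label{app:square}

Put $\mT=\mW+\mZ$, $\mB=\mD^\top\mD$ and $\mG=\mT^\top\mD$. Since $\mW^\top\mZ$ is symmetric, $\mG=\mW^\top\mW-\mZ^\top\mZ$ is symmetric too. From $2\mE=\mT\mD^\top+\mD\mT^\top$ and $\mN=\mD\mD^\top$ we obtain
\begin{equation}\label{eq:identity}
2\sq{\mE}=\ip{\mT^\top\mT}{\mB}+\sq{\mG},\qquad\ip{\mE}{\mN}=\ip{\mG}{\mB},\qquad\sq{\mN}=\sq{\mB}.
\end{equation}

\paragraph{Showing (a).}
We have $\mT^\top\mT=\mB+4\mW^\top\mZ\succeq\mB$, so $2\sq{\mE}\ge\sq{\mB}+\sq{\mG}$. Therefore
\[
8\sq{\mE}+4\ip{\mE}{\mN}-3\sq{\mN}\ge\sq{\mB}+4\ip{\mG}{\mB}+4\sq{\mG}=\sq{\mB+2\mG}\ge0.
\]

\paragraph{Showing (b).}
We also have $\mT^\top\mT\succeq\mW^\top\mW+\mZ^\top\mZ$, so $2\sq{\mE}\ge\ip{\mW^\top\mW+\mZ^\top\mZ}{\mB}$. This settles the case $\mZ^\top\mZ\succeq\mu\eye$. In the other case, let $\mP$ and $\mQ$ be the orthogonal projectors onto $\ker\mW$ and $\ker\mZ$. Then $\mW^\top\mW\succeq\mu(\eye-\mP)$ and $\mZ^\top\mZ\succeq\mu(\eye-\mQ)$. The matrices $\mD\mP=-\mZ\mP$ and $\mD\mQ=\mW\mQ$ have zero inner product, because $\mW^\top\mZ\mP=\mZ^\top\mW\mP=\zero$. Hence
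\[
2\sq{\mE}\ge\mu\left(2\sq{\mD}-\sq{\mD\mP}-\sq{\mD\mQ}\right)=\mu\left(\sq{\mD}+\sq{\mD-\mD\mP-\mD\mQ}\right)\ge\mu\sq{\mD}.
\]
\hfill$\square$

\section{Proof of Lemma~\ref{lem:balanced}}\label{app:balanced}

Let $\mJ=\operatorname{diag}(\eye_n,-\eye_m)$, and define the symmetric bilinear form $q(\mA,\mM)=\ip{\mA}{\mJ\mM\mJ}$ on symmetric matrices. Conjugation by $\mJ$ changes the sign of the off-diagonal blocks, so
\[
4\ip{\bA}{\bM}=\ip{\mA}{\mM}-q(\mA,\mM).
\]
Moreover, $q(\mY_1\mY_1^\top,\mY_2\mY_2^\top)=\sq{\mY_1^\top\mJ\mY_2}$. Balancedness means that $\mW^\top\mJ\mW=\mZ^\top\mJ\mZ=\zero$. With $\mK=\mW^\top\mJ\mZ$, it gives $\mW^\top\mJ\mD=-\mK$ and $\mZ^\top\mJ\mD=\mK^\top$. The three claims now follow from
\[
q(\mE,\mE)=-2\sq{\mK}\le0,\qquad q(\mE,\mN)=\sq{\mK}-\sq{\mK^\top}=0,\qquad q(\mN,\mN)=\sq{\mD^\top\mJ\mD}\ge0.
\]
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{BNS} S.~Bhojanapalli, B.~Neyshabur and N.~Srebro. Global optimality of local search for low rank matrix recovery. In \emph{Advances in Neural Information Processing Systems}, 2016.

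\bibitem{BM} S.~Burer and R.~D.~C.~Monteiro. A nonlinear programming algorithm for solving semidefinite programs via low-rank factorization. \emph{Mathematical Programming}, 95(2):329--357, 2003.

\bibitem{Candes} E.~J.~Cand\`es. The restricted isometry property and its implications for compressed sensing. \emph{Comptes Rendus Math\'ematique}, 346:589--592, 2008.

\bibitem{GJZ} R.~Ge, C.~Jin and Y.~Zheng. No spurious local minima in nonconvex low rank problems: A unified geometric analysis. In \emph{International Conference on Machine Learning}, 2017. arXiv:1704.00708.

\bibitem{HLB} W.~Ha, H.~Liu and R.~F.~Barber. An equivalence between critical points for rank constraints versus low-rank factorizations. \emph{SIAM Journal on Optimization}, 30(4), 2020. arXiv:1812.00404.

\bibitem{LZT} Q.~Li, Z.~Zhu and G.~Tang. The non-convex geometry of low-rank matrix optimization. \emph{Information and Inference}, 8(1):51--96, 2019. Statement numbers refer to arXiv:1611.03060.

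\bibitem{McRae} A.~D.~McRae. Low-rank matrix recovery landscapes beyond RIP with application to rank-one measurements. arXiv:2609.06146, 2026.

\bibitem{MZ} A.~D.~McRae and R.~Y.~Zhang. Sharp recovery and landscape guarantees for the nonconvex matrix LASSO. arXiv:2604.19381, 2026.

\bibitem{OPY} W.~Ouyang, T.~K.~Pong and M.-C.~Yue. Burer-Monteiro factorizability of nuclear norm regularized optimization. arXiv:2505.00349, 2025.

\bibitem{Tu} S.~Tu, R.~Boczar, M.~Simchowitz, M.~Soltanolkotabi and B.~Recht. Low-rank solutions of linear matrix equations via Procrustes flow. In \emph{International Conference on Machine Learning}, 2016.

\bibitem{ZBL} H.~Zhang, Y.~Bi and J.~Lavaei. General low-rank matrix optimization: Geometric analysis and sharper bounds. In \emph{Advances in Neural Information Processing Systems}, 2021. arXiv:2104.10356.

\bibitem{RZ} R.~Y.~Zhang. Improved global guarantees for the nonconvex Burer--Monteiro factorization via rank overparameterization. arXiv:2207.01789, 2022.

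\bibitem{TZ} T.~Zhang. Critical-point characterization of rank-constrained optimization and global convergence of projected gradient descent. arXiv:2403.02704, revised 2026.

\end{thebibliography}
\end{document}
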